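\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the square-root bound\\ for the regularity of subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hong, Huang and Tsakiris showed that the ideal of a union of $k\le\binom{j+1}{2}$ generic linear spaces of codimension at least $2$ in $\PP^n$ has Castelnuovo-Mumford regularity at most $(n-1)j$. We give a short proof over every infinite field, using only Koszul complexes and basic properties of sheaf cohomology on $\PP^n$.
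\end{abstract}

\noindent\textbf{Keywords:} Castelnuovo-Mumford regularity, subspace arrangements, Koszul complexes, semicontinuity

\section{Introduction}

Let $X$ be a union of $k$ generic linear spaces in $\PP^n$. For lines, the Hilbert function of $X$ was determined by Hartshorne and Hirschowitz \cite{HH}. For spaces of higher dimension it is unknown in general, and one asks instead for the Castelnuovo-Mumford regularity of the ideal $I_X$, which bounds the degree from which that function is polynomial. Derksen and Sidman \cite{DS} showed that $\reg(I_X)\le k$ for every arrangement. Conca and Tsakiris \cite{CT-reg} lowered this to $k-\lfloor k/(2n-1)\rfloor$ for generic arrangements of codimension at least $2$. Hong, Huang and Tsakiris \cite{HHT1} then obtained a bound of order $\sqrt{k}$, and showed that this order is optimal in codimension $2$. The purpose of this note is to give a short proof of their bound.

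\begin{theorem}[Theorem 1 in \cite{HHT1}]\label{thm:main}
Let $X\subset\PP^n$ be the reduced union of $k$ generic linear spaces whose codimensions, not necessarily equal, are at least $2$. If $j$ is a positive integer with $k\le\binom{j+1}{2}$, then the saturated ideal of $X$ satisfies
\[
\reg(I_X)\le (n-1)j .
\]
\end{theorem}

The proof in \cite{HHT1} reduces to codimension $2$ by the comparison theorems of \cite{CT-reg}, moves $j$ of the spaces into a hyperplane, and shows that the product of the ideals varies in a flat family. It then finds a primary decomposition of the special fiber and describes the traces of its successive residuals through star configurations. These traces are estimated by the bound of \cite{EHU} on the regularity of Tor. The sequel \cite{HHT2} extends this strategy to a bound of order $k^{1/c}$ in pure codimension $c$. For $c=2$ that is the bound above; the improvement for $c\ge3$ is not treated here.

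Our argument is as follows. Place $j$ of the spaces in a hyperplane $h=0$, another $j-1$ in a second hyperplane, and so on, and let $\cJ$ be the product of all their ideal sheaves. In the relevant degrees, multiplication by $h^{n-1}$ on the higher cohomology of $\cJ$ is \emph{surjective}, by the induction hypothesis on the hyperplane. It is also \emph{zero}, because it factors through the product for the spaces outside the hyperplane. So this cohomology vanishes. One explicit resolution of $\cJ$ gives both the estimate on the hyperplane and the passage to generic spaces. We never compute a residual or a primary decomposition, and all codimensions are handled at once.

Several ideas come from earlier work. Specialization into a hyperplane is the Horace method of \cite{HH}. Specializing $j$ spaces at a time, and following the product of the ideals, is due to \cite{HHT1}, where the $(n-1)$th power of $h$ also appears. Tensor products of truncated Koszul complexes are used to resolve products of linear ideals in \cite{CT-res}, and the last assertion of Lemma \ref{lem:resolution} is the sheaf form of \cite[Proposition 3.4]{CH}. Studying multiplication by a linear form on cohomology goes back to \cite[Lecture 14]{Mumford}, and comparing $\cJ$ with a product of fewer factors is in the spirit of \cite{DS,DS2}. What is new is the ``surjective and zero'' argument, and the use of the resolution for the special arrangement as well as the generic one. The proof quotes no result on subspace arrangements.

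We fix notation and recall standard facts in \S\ref{section:preliminaries}, and prove Theorem \ref{thm:main} in \S\ref{section:proof}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Basic notation}

Throughout, $\KK$ is an infinite field, $n\ge1$, and $\cO$ is the structure sheaf of $\PP^n=\Proj\KK[x_0,\dots,x_n]$. A sequence of linear forms is \emph{linearly general} if any $n+1$ or fewer of its terms are linearly independent. Such sequences exist in every length: take the forms $\sum_v\lambda^vx_v$ for distinct $\lambda\in\KK$. A statement holds for \emph{generic} linear spaces of codimensions $c_1,\dots,c_k$ if it holds whenever the coefficients of their $c_1+\dots+c_k$ defining forms lie in a suitable non-empty Zariski open set.

\subsection{Regularity}

A coherent sheaf $\cF$ on $\PP^n$ is \emph{$m$-regular} if $H^p(\cF(m-p))=0$ for all $p\ge1$. For instance, $\cO$ is $0$-regular. We use three textbook facts; see \cite[Lecture 14]{Mumford}, \cite[\S1.8]{Lazarsfeld} and \cite[Chapter 4]{Eisenbud}.

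\begin{proposition}\label{prp:standard}
Let $\cF$ be a coherent sheaf on $\PP^n$.
\begin{enumerate}[label=(\roman*)]
\item If $\cF$ is $m$-regular, then $H^p(\cF(d))=0$ whenever $p\ge1$ and $d+p\ge m$.
\item If $0\to\cF_r\to\dots\to\cF_0\to\cF\to0$ is exact and each $\cF_q$ is $(m+q)$-regular, then $\cF$ is $m$-regular.
\item If $\cF$ is the ideal sheaf of a non-empty closed subscheme $X\subsetneq\PP^n$ and is $m$-regular, then $\reg(I_X)\le m$.
\end{enumerate}
\end{proposition}

\subsection{Systems of linear forms and their Koszul complexes}

A \emph{system} on $\PP^n$ is a sequence $F=(F_1,\dots,F_k)$ of lists $F_i=(h_i,Y_i)$, where $h_i$ is a linear form, called the \emph{leading form}, and $Y_i$ is a non-empty list of linear forms. Let $c_i\ge2$ be the length of $F_i$, let $\cI_i\subseteq\cO$ be the ideal sheaf it generates, and set
\[
\cJ_F=\cI_1\cdots\cI_k .
\]
We allow $\cI_i=\cO$. We also allow $k=0$, in which case $\cJ_F=\cO$.

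The system is \emph{admissible} if the distinct leading forms, followed by all entries of $Y_1,\dots,Y_k$, make up a linearly general sequence. Thus leading forms may be shared between lists, but no other form is repeated. Since $n+1$ independent forms have no common zero, an admissible system has the following property:
\begin{equation}\label{eq:point}
\text{at each point of $\PP^n$ at most $n$ of its forms vanish, and these are independent.}
\end{equation}

Let $\cK(F_i)$ be the Koszul complex of $F_i$ with the term $\cO$ removed,
\[
\cdots\longrightarrow\cO(-3)^{\binom{c_i}{3}}\longrightarrow\cO(-2)^{\binom{c_i}{2}}\longrightarrow\cO(-1)^{c_i},
\]
where $\cO(-1)^{c_i}$ has homological degree $0$. Set $\cK(F)=\cK(F_1)\otimes\dots\otimes\cK(F_k)$. This is a bounded complex with terms
\begin{equation}\label{eq:terms}
\cK(F)_q=\cO(-k-q)^{b_q},\qquad q\ge0,
\end{equation}
where the $b_q$ depend only on $c_1,\dots,c_k$. Its differentials depend linearly on the coefficients of the forms. The product of the augmentations is a map $\cK(F)_0\to\cO$ with image $\cJ_F$.

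\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

\subsection{A resolution of the product ideal $\cJ_F$}

\begin{lemma}\label{lem:resolution}
If $F$ is admissible, then $\cK(F)$ is a resolution of $\cJ_F$. If moreover $h_1,\dots,h_k$ are distinct, then $\cJ_F=\cI_1\cap\dots\cap\cI_k$.
\end{lemma}

\begin{proof}
We check both assertions at a point $P$. If some form of $F_i$ does not vanish at $P$, then the full Koszul complex of $F_i$ is split exact at $P$. Hence $\cK(F_i)_P\to\cO_P=\cI_{i,P}$ is a homotopy equivalence, and we may discard $F_i$. So assume that all forms of $F$ vanish at $P$. By \eqref{eq:point}, after dehomogenizing they are among the coordinates of an affine chart $\Spec R$ containing $P$. Write
\[
R=A[Y_1,\dots,Y_k]=A[Y_1]\otimes_A\dots\otimes_AA[Y_k],
\]
where $A$ is the polynomial ring in the other coordinates, which include the $h_i$.

Over $A[Y_i]$, the truncated Koszul complex $C_i$ of $F_i$ resolves the ideal $\fa_i=(h_i,Y_i)$. This ideal is a free $A$-module, with basis $h_i$ and the non-constant monomials in $Y_i$. The terms of $C_i$ are also free over $A$, so $C_i\to\fa_i$ is a homotopy equivalence over $A$. Therefore $C_1\otimes_A\dots\otimes_AC_k$, which is $\cK(F)$ on the chart, resolves $\fa_1\otimes_A\dots\otimes_A\fa_k$. As all $\fa_i$ and $A[Y_i]$ are flat over $A$, this module embeds in $R$, and its image is the product of the ideals $\fa_iR$.

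If the $h_i$ are distinct, the ideals $\fa_iR$ are generated by disjoint sets of variables, so their product equals their intersection.
\end{proof}

\subsection{Reduction to triangular systems}

Fix $c_1,\dots,c_k\ge2$. The systems with these lengths form an affine space $T$, whose coordinates are the coefficients of the forms.

\begin{lemma}\label{lem:open}
For every integer $m$ there is a Zariski open set $U\subseteq T$ such that, for admissible $F\in T$, the sheaf $\cJ_F$ is $m$-regular if and only if $F\in U$.
\end{lemma}

\begin{proof}
Let $F$ be admissible and fix an integer $d$. Write $\cK=\cK(F)(d)$ and $\cZ_q=\coker(\cK_{q+1}\to\cK_q)$. By Lemma \ref{lem:resolution}, $\cZ_0=\cJ_F(d)$ and the sequences $0\to\cZ_{q+1}\to\cK_q\to\cZ_q\to0$ are exact. Since $H^p(\cK_q)=0$ for $0<p<n$, for such $p$ we get
\[
H^p(\cZ_0)\cong\dots\cong H^{n-1}(\cZ_{n-p-1})\cong\ker\big(H^n(\cZ_{n-p})\to H^n(\cK_{n-p-1})\big).
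\]
Since $H^n$ is right exact, $H^n(\cZ_q)=\coker\big(H^n(\cK_{q+1})\to H^n(\cK_q)\big)$. So for $1\le p\le n$, the space $H^p(\cJ_F(d))$ is the homology in position $n-p$ of the complex $H^n(\cK(F)(d))$.

This last complex is defined for every $F\in T$. By \eqref{eq:terms} its terms are fixed finite-dimensional vector spaces, and its maps depend linearly on $F$. Exactness in a given position says that the ranks of the two adjacent maps add up to at least the dimension of that term, which is an open condition on $F$. Let $U$ be defined by these conditions in position $n-p$ with $d=m-p$, for $p=1,\dots,n$.
\end{proof}

Call an admissible system \emph{$j$-triangular} if its lists can be divided into possibly empty groups $G_1,\dots,G_j$, with $|G_a|\le a$, so that two lists have the same leading form exactly when they are in the same group. In \S\ref{subsection:induction} we prove:

\begin{proposition}\label{prp:triangular}
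Let $n\ge1$ and $j\ge0$. If $F$ is a $j$-triangular system on $\PP^n$, then $\cJ_F$ is $(n-1)j$-regular.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c_1,\dots,c_k$ be the codimensions of the spaces. Since $k\le1+2+\dots+j$, we can divide $k$ lists into groups with $|G_a|\le a$. Drawing one leading form for each group, and all the other forms, from a linearly general sequence gives a $j$-triangular system in $T$. By Proposition \ref{prp:triangular}, the open set $U$ of Lemma \ref{lem:open} for $m=(n-1)j$ is therefore non-empty.

The systems whose $c_1+\dots+c_k$ forms are linearly general make up a second non-empty open subset of $T$. The intersection of the two is non-empty and open. For $F$ in this intersection, $\cJ_F$ is $(n-1)j$-regular, and by Lemma \ref{lem:resolution} it is the ideal sheaf of the reduced union $X$ of the linear spaces defined by the $F_i$. Now apply Proposition \ref{prp:standard}(iii).
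\end{proof}

\subsection{Bounding the regularity of triangular systems}\label{subsection:induction}

\begin{proof}[Proof of Proposition \ref{prp:triangular}]
We induct on $j$, for all $n$ at once. If $j=0$ there are no lists, and if $n=1$ the forms of a list have no common zero. In both cases $\cJ_F=\cO$ is $0$-regular. So let $j\ge1$ and $n\ge2$. We may assume that $G_j$ is non-empty, since otherwise $F$ is $(j-1)$-triangular.

Split $F$ into the system $F''$ formed by the $s\le j$ lists of $G_j$ and the system $F'$ formed by the others. Let $h$ be the common leading form of $F''$, and let $H\cong\PP^{n-1}$ be the hyperplane $h=0$. The system $F'$ is $(j-1)$-triangular. So is its restriction $\overline{F'}$ to $H$, because any $n$ or fewer distinct forms of $F'$ are independent modulo $h$. Write
\[
\cJ=\cJ_F=\cJ_{F'}\cJ_{F''},\qquad m=(n-1)j .
\]
By induction, $\cJ_{F'}$ is $(m-n+1)$-regular on $\PP^n$, and $\cJ_{\overline{F'}}$ is $(n-2)(j-1)$-regular on $H$. Fix $p\ge1$ and put $d=m-p$. We show that the multiplication map
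\[
h^{n-1}\colon H^p\big(\cJ(d-n+1)\big)\longrightarrow H^p\big(\cJ(d)\big)
\]
is both zero and surjective. This gives $H^p(\cJ(m-p))=0$, as required.

\medskip
\noindent\emph{The map is zero.} Off $H$ we have $\cJ_{F''}=\cO$. At a point of $H$, property \eqref{eq:point} allows at most $n-1$ forms other than $h$ to vanish. The lists $Y_i$ are non-empty and disjoint, so at most $n-1$ factors of $\cJ_{F''}$ are proper ideals at that point, and each of them contains $h$. Hence $h^{n-1}$ is a global section of $\cJ_{F''}(n-1)$, and multiplication by it factors as
\[
\cJ(d-n+1)\hookrightarrow\cJ_{F'}(d-n+1)\xrightarrow{\ h^{n-1}\ }\cJ(d).
\]
The middle sheaf has $H^p=0$, because $\cJ_{F'}$ is $(m-n+1)$-regular.

\medskip
\noindent\emph{The map is surjective.} As $h$ is a non-zero divisor on $\cJ\subseteq\cO$, there is an exact sequence
\begin{equation}\label{eq:restriction}
0\longrightarrow\cJ(-1)\xrightarrow{\ h\ }\cJ\longrightarrow\cJ\otimes\cO_H\longrightarrow0,
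\end{equation}
and the resolution $\cK(F)$ of Lemma \ref{lem:resolution} restricts to a resolution
\[
\cK(F)|_H=\cK(\overline{F'})\otimes\cK(F'')|_H
\]
of $\cJ\otimes\cO_H$. By Lemma \ref{lem:resolution} on $H$, the first factor resolves $\cJ_{\overline{F'}}$. The second factor is a bounded complex of vector bundles, so tensoring with it preserves quasi-isomorphisms. Therefore $\cJ_{\overline{F'}}\otimes\cK(F'')|_H$ is also a resolution of $\cJ\otimes\cO_H$. By \eqref{eq:terms}, its $q$th term is a direct sum of copies of $\cJ_{\overline{F'}}(-s-q)$. Since
\[
(n-2)(j-1)+s\le(n-2)(j-1)+j=m-n+2,
\]
that term is $(m-n+2+q)$-regular. By Proposition \ref{prp:standard}(ii), the sheaf $\cJ\otimes\cO_H$ is $(m-n+2)$-regular.

Consequently $H^p(\cJ\otimes\cO_H(e))=0$ for all $e\ge d-n+2$. For these $e$, sequence \eqref{eq:restriction} shows that $h\colon H^p(\cJ(e-1))\to H^p(\cJ(e))$ is surjective. Our map is the composite of these $n-1$ surjections for $e=d-n+2,\dots,d$.
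\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} A. Conca and J. Herzog, \emph{Castelnuovo-Mumford regularity of products of ideals}, Collect. Math. 54 (2003), 137--152.

\bibitem{CT-res} A. Conca and M. C. Tsakiris, \emph{Resolution of ideals associated to subspace arrangements}, Algebra Number Theory 16 (2022); arXiv:1910.01955.

\bibitem{CT-reg} A. Conca and M. C. Tsakiris, \emph{On the Castelnuovo-Mumford regularity of subspace arrangements}, J. Eur. Math. Soc. (2026); arXiv:2402.02305.

\bibitem{DS} H. Derksen and J. Sidman, \emph{A sharp bound for the Castelnuovo-Mumford regularity of subspace arrangements}, Adv. Math. 172 (2002), 151--157.

\bibitem{DS2} H. Derksen and J. Sidman, \emph{Castelnuovo-Mumford regularity by approximation}, Adv. Math. 188 (2004), 104--123.

\bibitem{Eisenbud} D. Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Mathematics 229, Springer, 2005.

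\bibitem{EHU} D. Eisenbud, C. Huneke and B. Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. 128 (2006), 573--605.

\bibitem{HH} R. Hartshorne and A. Hirschowitz, \emph{Droites en position g\'en\'erale dans l'espace projectif}, in: Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Mathematics 961, Springer, 1982, 169--188.

\bibitem{HHT1} X. Hong, Y.-S. Huang and M. C. Tsakiris, \emph{A sublinear bound for the regularity of subspace arrangements}, arXiv:2607.18892 (2026).

\bibitem{HHT2} X. Hong, Y.-S. Huang and M. C. Tsakiris, \emph{Order-tight bounds for the Castelnuovo-Mumford regularity of subspace arrangements}, arXiv:2612.24661 (2026).

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Mumford} D. Mumford, \emph{Lectures on Curves on an Algebraic Surface}, Annals of Mathematics Studies 59, Princeton University Press, 1966.

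\end{thebibliography}

\end{document}
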